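\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Range of the Value of Information\\ in Bayesian Routing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a congested network whose travelers subscribe to different information systems. Wu, Amin and Ozdaglar proved that the value of one system relative to another is non-increasing in its share of travelers, and hence positive exactly below a threshold. We fix the information structure and determine, up to closure, all relative value functions that arise as the network varies. For two systems, or any number of conditionally independent ones, and under a full-support condition, there are exactly five possibilities: all non-increasing functions, the antisymmetric ones, the nonnegative ones, the nonpositive ones, or zero alone. The threshold that can be guaranteed across networks is therefore zero, one half, or all of the two populations' joint size. In particular, an arbitrarily small gain in accuracy can take a system's equilibrium market share from one half to almost nothing. For every prior and any number of systems, we characterize the possible outcomes by a Blackwell-type imitation order. When all signal profiles can occur, we also show that the adoption rates that a network can enforce form a simplex, which is computed from the prior by repeated linear regression.

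\vspace{0.2cm}
\noindent\textbf{Index Terms}: Nonatomic routing games; Value of information; Comparison of experiments.
\end{abstract}

\section{Introduction}
A driver who follows a navigation service shares its advice, and its mistakes, with all of its other subscribers. The value of a Traffic Information System (TIS) therefore depends on the signals it sends, on the number of travelers who receive them, and on the network. A provider controls the first of these, and would like to know what the quality of its signals guarantees.

\citet{WAO}, henceforth WAO, settled the role of population sizes. Their main result (Theorem 3) states that, as travelers move from TIS $j$ to TIS $i$, the cost advantage of population $i$ over population $j$ is non-increasing. It is positive below one threshold, negative above a second, and zero in between. The thresholds are found by solving optimization problems on the given network. The only general restriction that WAO derive from the signals is that an uninformed population never has an advantage (Proposition 4). They leave open how adoption rates respond when a TIS becomes more accurate.

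In this article, we give the sharp form of their theorem for each information structure. We find the further restrictions that the signals impose in all networks, and we construct networks that show there are no others.

\subsection{Our Model and Contributions}
We keep the model of WAO: one origin and one destination, all paths available, and state-dependent edge costs that are positive, increasing and differentiable (Section~\ref{sec:model}). The relative value of information is a directional derivative of the equilibrium potential, which is a convex function of the population sizes. We fix the prior and ask which functions are limits of such potentials.

Our first answer requires no assumption on the prior. A function is such a limit if and only if it respects every inequality that comes from one set of populations imitating another (Theorem~\ref{thm:imitation}). This also gives the best threshold that is valid in all networks. The key step is to show that single-commodity networks approximate any convex congestion game played on a polytope (Section~\ref{sec:char}).

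Our main result makes the answer explicit. We split the TISs into \emph{essential} and \emph{inessential} ones, and partition the essential ones into \emph{groups}. For conditionally independent signals with full support, the inessential TISs are the uninformed ones, and the groups are the Blackwell equivalence classes. In that setting, and also for two arbitrarily correlated TISs whose signal pairs can all occur, Theorem~\ref{thm:main} shows that just two restrictions must be added to WAO's monotonicity. An inessential TIS never has an advantage, and the relative value of two TISs in one group is antisymmetric about equal sizes. Every continuous non-increasing function that obeys these restrictions is a limit of relative value functions. The restrictions themselves persist under non-separable monotone costs, where there may be no potential. Two examples show that this classification fails without its hypotheses (Section~\ref{sec:pair}).

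Finally, we let travelers choose among any number of correlated TISs, assuming that all signal profiles can occur. Every network has an adoption equilibrium that gives zero share to inessential TISs and equal shares within each group. Conversely, each such vector is enforced, to any precision, by some network (Theorem~\ref{thm:adoption}). On WAO's question about accuracy, we show that an improvement can cost a TIS almost all of its subscribers (Section~\ref{sec:general}).

Section~\ref{sec:conclusion} concludes. Proofs that are not in the text are in the appendix.

\subsection{Related Work}
\emph{Traffic Information Systems}. \citet{MJ} observed in simulations that the benefit of information declines with its penetration, and \citet{LAS} analyzed this effect on parallel routes. WAO is the closest work, and we use its link between the potential and the value of information throughout. Other studies consider knowledge of the available edges \citep{AMMO}, the design of public signals \citep{GHKK}, and coordinated fleets \citep{ACCF}. We know of no earlier converse to WAO's theorem.

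\emph{Comparison of information}. Theorem~\ref{thm:imitation} follows the separation argument behind the theorem of \citet{Blackwell}, which \citet{LRS} extended to games with common interests. The order that appears in it is the lift zonoid order of \citet{KM}. \citet{BFK} show that correlation with other sources changes the ranking of signals for a single decision maker. \citet{HV} show that players who wish to act differently also wish to know different things. Our converse results are in the spirit of the characterization of excess demand by \citet{Debreu}.

\emph{Congestion games and convex programs}. Atomic congestion games on polytopes are studied by \citet{KS}. \citet{CDS} represent any nonatomic congestion game as a routing game with restricted sets of paths, and ask whether the restriction can be removed. Our Proposition~\ref{prop:network} removes it in an approximate sense when all players have the same strategy set. The inequality that we use for non-separable costs is that of \citet{DN}. The idea of reducing a convex program to the smallest algebra that is invariant under a projection is due to \citet{PP}, and is related to colour refinement \citep{GKMS}. We determine the structure of this algebra in routing games, and show that networks can exploit all the information in it.

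\section{Motivating Example}\label{sec:example}
Let the state be $s\in\{0,1\}$. Two TISs send signals $t^1,t^2\in\{0,1\}$, which are independent given $s$ and are correct with probabilities $p_1,p_2\in(1/2,1)$. Example 1 of WAO takes $p_1=0.8$ and $p_2=0.6$ on two parallel routes. There, TIS 1 loses its advantage once its population is large enough.

If $p_1=p_2$, then symmetry and monotonicity imply that the smaller population does at least as well as the larger one, in every network. One might expect that raising $p_1$ preserves this guarantee for population 1. In fact, the guarantee disappears entirely.

To see why, suppose that one part of the network leads travelers, in the aggregate, to minimize $\E(z-s)^2$, where $z$ is a rescaled load. Any load is a function of $t^1$ plus a function of $t^2$. Hence the equilibrium value of $z$ is the least-squares fit of $s$ on the two signals. Its coefficients are proportional to $(2p_k-1)/(p_k(1-p_k))$, so for accuracies $0.8$ and $0.6$ it is an affine function of $9t^1+2t^2$. This quantity takes four different values, and thus congestion records both signals. The rest of the network can then behave as if the state were $(s,t^1,t^2)$. In particular, it can reward travelers for knowing $t^2$, however many of them there are.

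When $p_1=p_2$, the fit records only $t^1+t^2$, which does not tell the populations apart. The following sections make this argument precise for general information structures.

\section{Model}\label{sec:model}
\subsection{Environment}
There are a finite set of states $\cS$ and TISs $1,\dots,I$, where $I\ge2$. TIS $k$ sends one signal $t^k$ from a finite set $\cT^k$ to all of its subscribers. We regard the sets $\cT^k$ as disjoint, and call the elements of $\cA=\bigcup_k\cT^k$ \emph{types}. The state and the profile $t=(t^1,\dots,t^I)$ have a common prior $\pi$, under which every state and every type has positive probability. Functions of $(s,t)$ are considered on the support of $\pi$. We write $\one_a$ for the indicator that type $a$ occurs, and $\mu^k$ for the posterior distribution of $s$ given $t^k$.

Some results use one of the following conditions.
\begin{itemize}[leftmargin=1.4cm]
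\item[(FS)] Every profile $t\in\prod_k\cT^k$ has positive probability.
\item[(CI)] Every pair $(s,t)$ has positive probability, and the signals are independent given $s$.
\end{itemize}
Condition (FS) is also used implicitly in Lemma 2 of WAO. We call the prior \emph{standard} if $I=2$ and (FS) holds, or if $I$ is arbitrary and (CI) holds.

The total demand is one, and population $k$ has size $\lambda^k$. Size vectors form the simplex $\Delta$, whose relative interior is $\Delta^\circ$. For a set $J$ of TISs, we put $\lambda[J]=\sum_{k\in J}\lambda^k$.

\subsection{Bayesian Routing Game}
A \emph{network} $G$ is a finite directed multigraph with one origin and one destination, together with positive, strictly increasing, differentiable edge costs $c_e^s$. The routes are all simple paths from the origin to the destination. A strategy profile assigns to each type $a$ a distribution $q(a)$ over routes, and induces the loads $w_e(t)=\sum_k\lambda^k\sum_{r\ni e}q_r(t^k)$. The cost of route $r$ is $c_r=\sum_{e\in r}c^s_e(w_e(t))$.

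In a \emph{Bayesian Wardrop equilibrium} (BWE), each type $a$ of a population of positive size uses only routes that minimize $\E[c_r\mid a]$. By Theorem 1 of WAO, the BWE are the minimizers in
\begin{equation}\label{eq:potential}
\Psi_G(\lambda)=\min_q\ \E\sum_e\int_0^{w_e(t)}c_e^s(z)\,dz ,
\end{equation}
and their loads agree on the support of $\pi$. The equilibrium cost of population $k$ is $C^k(\lambda)=\E\min_r\E[c_r\mid t^k]$. The next lemma is essentially Lemma 5 of WAO.

\begin{lemma}\label{lem:gradient}
The functions $\Psi_G$ and $C=(C^k)_k$ are continuous on $\Delta$, and
$\Psi_G(\lambda')\ge\Psi_G(\lambda)+\ip{C(\lambda)}{\lambda'-\lambda}$ for all $\lambda,\lambda'\in\Delta$. Thus $\Psi_G$ is convex, and $C$ is its gradient along $\Delta$.
\end{lemma}

A size vector is an \emph{adoption equilibrium} if $\lambda^k>0$ implies $C^k(\lambda)=\min_lC^l(\lambda)$. By Lemma~\ref{lem:gradient}, these vectors are the minimizers of $\Psi_G$, as in Theorem 4 of WAO.

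To compare two TISs $i\ne j$, we fix positive sizes for all other populations, leaving a joint size $\sigma>0$ for $i$ and $j$. (A TIS of size zero can be deleted from the model.) Let $\lambda_x$ be the size vector with $\lambda^i=x$ and $\lambda^j=\sigma-x$. The \emph{relative value of information} is
\[
V_G(x)=C^j(\lambda_x)-C^i(\lambda_x)=-\frac{d}{dx}\Psi_G(\lambda_x).
\]
The minimizers of $x\mapsto\Psi_G(\lambda_x)$ on $[0,\sigma]$ form an interval $[\underline\lambda_G,\bar\lambda_G]$. Its endpoints are WAO's thresholds.

With the prior fixed, we call $F:\Delta^\circ\to\R$ an \emph{attainable potential} if $\Psi_{G_n}-b_n\to F$ locally uniformly, for some networks $G_n$ and constants $b_n$. We call $v:(0,\sigma)\to\R$ an \emph{attainable relative value} if $V_{G_n}\to v$ locally uniformly. Both classes are closed under locally uniform limits. Joining networks in series adds their potentials, and scaling the costs scales the potential.

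We use two facts from \citet[Theorems 10.8 and 25.7]{Rock}. Finite convex functions on a relatively open convex set that have finite limits on a dense subset converge locally uniformly. If they and their limit are differentiable, then so do their derivatives. Hence, if $F$ is an attainable potential and $F(\lambda_x)$ is differentiable in $x$, then $-\frac{d}{dx}F(\lambda_x)$ is an attainable relative value.

\section{Characterization of Equilibrium Potentials}\label{sec:char}
In this section, the prior is arbitrary. We first replace networks by a more flexible class of games, and then characterize the attainable potentials by duality.

\subsection{From Polytopes to Networks}
A \emph{polytopal game} consists of a polytope $X$, finitely many vectors $u_e$, and convex functions $\phi_e(s,\cdot):\R\to\R$. Each type $a$ chooses a point $q(a)\in X$, and the \emph{aggregate} is $y(t)=\sum_k\lambda^kq(t^k)$. The \emph{value} of the game is
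\[
U(\lambda)=\min_q\ \E\sum_e\phi_e\bigl(s,\ip{u_e}{y(t)}\bigr).
\]
Problem \eqref{eq:potential} has this form. Networks look more special, because a traveler may switch between two routes wherever they meet. In the limit, this makes no difference.

\begin{proposition}\label{prop:network}
For every polytopal game and every $\epsilon>0$, there are an acyclic network $G$ and a constant $b$ such that $|\Psi_G-b-U|\le\epsilon$ on $\Delta$.
\end{proposition}

The nodes of this network record a bounded inventory of resources. An edge either buys one unit of a resource, or gives up a bundle that corresponds to a vertex of $X$. Every route gives up many bundles, so its average purchase is close to $X$.

\subsection{Imitation Order}
A \emph{lottery} is a finitely supported distribution on $\Delta$. We identify a size vector with the lottery concentrated on it. Given lotteries $\alpha$ and $\beta$, call the pairs $(\nu,a)\in\supp\beta\times\cA$ \emph{roles}, and let $X_\beta$ be the simplex of distributions over roles. For $\nu\in\supp\beta$, put $\hat y_\nu(t)=\sum_k\nu^k\delta_{(\nu,t^k)}\in X_\beta$, where $\delta$ denotes a point mass.

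We say that $\alpha$ \emph{imitates} $\beta$, and write $\alpha\succeq\beta$, if there are maps $q_\lambda:\cA\to X_\beta$, for $\lambda\in\supp\alpha$, whose aggregates $y_\lambda(t)=\sum_k\lambda^kq_\lambda(t^k)$ satisfy
\begin{equation}\label{eq:zonotope}
\sum_{\lambda,t}\alpha(\lambda)\pi(s,t)\,[0,y_\lambda(t)]\ \subseteq\ \sum_{\nu,t}\beta(\nu)\pi(s,t)\,[0,\hat y_\nu(t)],\qquad\forall s\in\cS .
\end{equation}
Both sides are Minkowski sums of segments. The right side is a fixed polytope, and the left side is the convex hull of finitely many points that are linear in $q$. Thus $\alpha\succeq\beta$ is a finite linear feasibility problem that involves no network.

For two size vectors $\lambda$ and $\nu$, condition \eqref{eq:zonotope} has a simple reading. The signal of a random traveler under $\lambda$ can be garbled into that of a random traveler under $\nu$, in a way that makes no load more variable in any state.

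\begin{theorem}\label{thm:imitation}
For any prior and any number of TISs, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\int\Psi_G\,d\alpha\le\int\Psi_G\,d\beta$ for every network $G$ if and only if $\alpha\succeq\beta$.
\item A function $F$ is an attainable potential if and only if $\int F\,d\alpha\le\int F\,d\beta$ for all lotteries $\alpha\succeq\beta$ on $\Delta^\circ$.
\item $\inf_G\bar\lambda_G=\max\{x\in[0,\sigma]:\lambda_x\succeq\lambda_{x'}\text{ for all }x'\in[0,x]\}$.
\end{enumerate}
\end{theorem}

Exchanging $i$ and $j$ in (iii) gives $\sup_G\underline\lambda_G$. Theorem~\ref{thm:imitation} is complete, but it does not list the imitations that a given prior allows. We turn to explicit answers next.

\section{Pairwise Comparison of Populations}\label{sec:pair}
In this section, we first determine what congestion can record about the signals. We then use it to describe the attainable potentials and relative values.

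\subsection{Essential TISs and Groups}
Let $\cL$ be the span of the indicators $\one_a$. We call its elements \emph{additive}; all loads and aggregates are additive. Let $P$ be the orthogonal projection onto $\cL$ for the inner product $\E[fg]$. An \emph{algebra} is the space of all functions that are constant on the cells of some partition of $\supp\pi$.

Let $\cF_0$ be the algebra of functions of $s$, and let $\cF_{n+1}$ be the algebra generated by $\cF_0$ and $P\cF_n$. In words, we regress functions of the state on the signals, add the fitted values to the state, and repeat. By induction the algebras increase, so they stabilize within $|\supp\pi|$ steps. Their limit $\cF$ is the smallest algebra that contains $\cF_0$ and satisfies $P\cF\subseteq\cF$. Put $\cW=P\cF=\cF\cap\cL$, and let $\Pi$ be conditional expectation given $\cF$. Since $P$ is self-adjoint and preserves $\cF$, it commutes with $\Pi$. Therefore
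\begin{equation}\label{eq:commute}
\Pi\cL=\cW .
\end{equation}

Assume (FS). TIS $k$ is \emph{essential} if some function in $\cW$ depends on $t^k$, and \emph{inessential} otherwise. Two essential TISs are in the same \emph{group} if exactly the same functions in $\cW$ depend on their signals. We denote the groups by $K_1,\dots,K_m$, and their union by $K$. The next lemma shows that $\cW$ consists of head counts within groups.

\begin{lemma}\label{lem:classes}
Assume (FS) and $K\neq\emptyset$. The types of the essential TISs can be partitioned into \emph{classes} with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each class $A$ consists of types from a single group. It contains some, but not all, of the types of every TIS in that group.
\item The counts $n_A=\sum_{a\in A}\one_a$ belong to $\cW$. Every nonnegative function in $\cW$ is a nonnegative combination of them.
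\item For $f\in\cF$, the expectation $\E[f\mid a]$ is the same for all $a\in A$. The probability $\Pr(t^k\in A)$ is the same for all $k$ in the group of $A$.
\end{enumerate}
\end{lemma}

For standard priors, the groups can be read off directly. Call a map $\tau$ from types to labels \emph{sufficient} if, for each $k$, the conditional law of $(s,\tau(t^1),\dots,\tau(t^I))$ given $t^k$ depends only on $\tau(t^k)$. Call TISs $i$ and $j$ \emph{interchangeable} if, for some sufficient $\tau$, swapping the $i$th and $j$th labels preserves the law of this vector.

\begin{proposition}\label{prop:groups}
\begin{enumerate}[label=(\alph*)]
\item Let $i,j$ be the only TISs, and assume (FS). Then $j$ is inessential if and only if $t^j$ and $s$ are independent given $\mu^i$. If both TISs are essential, they form one group if and only if they are interchangeable.
\item Assume (CI). Then $j$ is inessential if and only if $t^j$ is independent of $s$. Two essential TISs are in one group if and only if their posteriors have the same law, that is, they are Blackwell equivalent. In that case they are interchangeable.
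\item Let $\cS$ and each $\cT^k$ have at least two elements. For Lebesgue almost every prior, every TIS is essential and is alone in its group.
\end{enumerate}
\end{proposition}

\subsection{Attainable Potentials}
Edge costs depend only on the state and the load. Nevertheless, a network can act as if it observed $\cF$. Define an \emph{$\cF$-game} as a polytopal game in which each $\phi_e$ may depend on the cell of $\cF$, and not only on $s$. A \emph{constrained} $\cF$-game also imposes, on each cell, finitely many linear inequalities on the aggregate.

\begin{lemma}\label{lem:enrich}
The value of every $\cF$-game is an attainable potential. If the value of a constrained $\cF$-game is finite and continuous on a compact set $Q\subset\Delta^\circ$, then it is a uniform limit on $Q$ of attainable potentials.
\end{lemma}

In the other direction, the groups restrict the relative value in every network. This part does not need a potential. Say that the costs are \emph{strictly monotone} if, in each state, the vector $c^s(w)$ of edge costs is a continuous function of the whole load vector, with $\ip{c^s(w)-c^s(w')}{w-w'}>0$ for $w\ne w'$. This includes the costs of Section~\ref{sec:model}, and allows asymmetric interactions between edges.

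\begin{lemma}\label{lem:restrict}
For strictly monotone costs and any prior, $V_G$ is well defined and non-increasing on $[0,\sigma]$. If the prior is standard, then $V_G\ge0$ when $j$ is inessential, and $V_G(\sigma-x)=-V_G(x)$ when $i$ and $j$ are in the same group.
\end{lemma}

Call a convex function on $\Delta^\circ$ \emph{admissible} if it is unchanged by permuting the sizes within a group, and does not increase when travelers move from an inessential TIS to any other TIS.

\begin{theorem}\label{thm:potentials}
Under (FS), every admissible function is an attainable potential. If the prior is standard, then the attainable potentials are exactly the admissible functions.
\end{theorem}

\subsection{Relative Value of Information}
We can now state our main result.

\begin{theorem}\label{thm:main}
Let the prior be standard. A function $v:(0,\sigma)\to\R$ is an attainable relative value if and only if it is continuous, non-increasing, and satisfies the applicable condition below.
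\begin{center}
\upshape
\begin{tabular}{ll}
\hline
TISs $i$ and $j$ & Condition on $v$\\
\hline
both essential, in different groups & none\\
both essential, in the same group & $v(\sigma-x)=-v(x)$\\
only $i$ essential & $v\ge0$\\
only $j$ essential & $v\le0$\\
neither essential & $v=0$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Lemmas~\ref{lem:gradient} and~\ref{lem:restrict}, applied also with $i$ and $j$ exchanged.

For sufficiency, keep $v$ on $[\epsilon,\sigma-\epsilon]$ and extend it continuously to $\R$ by constants. This preserves the conditions, and it suffices to attain the modified function for each small $\epsilon>0$. Put $h(x)=-\int_0^xv$, which is convex, and $B=\sup|v|$. Let $\lambda^0$ be the total size of the inessential TISs. In the first three cases, let $K_g$ be the group of $i$, and let $\kappa$ be the fixed total size of $K_g\setminus\{i,j\}$. Take, respectively,
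\[
F=h(\lambda[K_g]-\kappa)+B\lambda^0,\qquad
F=\frac12\sum_{k\in K_g}h(\lambda^k)+B\lambda^0,\qquad
F=h(\lambda[K_g]-\kappa).
\]
Each $F$ is convex and symmetric within groups. Its partial derivative in an inessential coordinate is at least that in any other coordinate; in the third case, this uses $v\ge0$. Hence $F$ is admissible, and it is attainable by Theorem~\ref{thm:potentials}. In each case $-\frac{d}{dx}F(\lambda_x)=v(x)$. The fourth case follows by exchanging $i$ and $j$, and in the fifth any network attains $v=0$.
\end{proof}

\begin{corollary}\label{cor:threshold}
For a standard prior,
\[
\inf_G\bar\lambda_G=
\begin{cases}
\sigma&\text{if $j$ is inessential},\\
\sigma/2&\text{if $i$ and $j$ are in the same group},\\
0&\text{otherwise}.
\end{cases}
\]
If $i$ and $j$ are in different groups, both thresholds can be placed arbitrarily close to any $x_0\in[0,\sigma]$.
\end{corollary}

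\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Lemma~\ref{lem:restrict} gives the lower bounds. For the rest, attain $v(x)=x_0-x$. Theorem~\ref{thm:main} allows any $x_0$ for different groups, $x_0=\sigma/2$ for the same group, and $x_0=0$ if only $j$ is essential.
\end{proof}

Under (CI), this is a converse to Proposition 4 of WAO. At given positive sizes, TIS $i$ is at least as valuable as TIS $j$ in every network in exactly two situations: $j$ is uninformed, or the two are Blackwell equivalent and $\lambda^i\le\lambda^j$. Being strictly more accurate than an informative rival gives no guarantee at any positive size.

It is natural to ask whether the five cases cover all priors. The next two examples show that they do not, if (FS) is dropped for two TISs or if conditional independence is dropped for three.

\begin{example}\label{ex:support}
Let there be two states and two TISs. An independent public coin decides that, with probability $2/3$, TIS 1 reveals the state and TIS 2 is uninformed. Otherwise the roles are reversed. Then $V_G(x)=\frac23v_G(x)-\frac13v_G(1-x)$, where $v_G$ is the relative value in the first environment. By Theorem~\ref{thm:main}, $v_G$ is nonnegative and approximates any nonnegative, continuous, non-increasing $v$. Thus $V_G(1/2)\ge0$ always. The choice $v=1$ attains the constant $1/3$, and $v=(1/2-x)_+$ attains a function that is negative on $(1/2,1)$. No line of the table describes this set.
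\end{example}

\begin{example}\label{ex:cyclic}
Let three TISs send signals in $\{0,1,2\}$. The three cyclic shifts of $(1,0,2)$ have probability $2/30$ each, and the other $24$ profiles have probability $1/30$ each. The state is the multiset of the signals. Take $i=1$, $j=2$ and $\lambda^3=1/5$, so that $\sigma=4/5$. Cyclic symmetry gives $\Psi_G(\lambda_{1/5})=\Psi_G(\lambda_{3/5})$. By convexity, $\bar\lambda_G\ge1/5$ in every network.

Now let types choose distributions on $\{0,1,2\}$, subject to $y_a=0$ whenever no TIS sends signal $a$. This forces each type to choose its own signal. Charge $30(y_0-y_1)_+^2$ in the state in which all signals differ. With indices modulo 3, the value is
\[
F(\lambda)=\sum_k\bigl[(\lambda^k-\lambda^{k+1})_+^2+2(\lambda^{k+1}-\lambda^k)_+^2\bigr].
\]
It is attainable by Lemma~\ref{lem:enrich}, and $\frac{d}{dx}F(\lambda_x)=2/5>0$ at $x=2/5$. Hence $\inf_G\bar\lambda_G\in[1/5,2/5)$, which is strictly between $0$ and $\sigma/2$.
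\end{example}

\section{General Properties of Adoption Rates}\label{sec:general}
We now let travelers choose their TIS. Here an explicit answer is available for any number of correlated TISs.

\subsection{Adoption Rates across Networks}
Let $\Lambda^\star$ be the set of size vectors that vanish outside $K$ and are constant on each group. It is a simplex, whose vertices are the uniform distributions on the groups.

\begin{theorem}\label{thm:adoption}
Assume (FS) and $K\ne\emptyset$.
\begin{enumerate}[label=(\roman*)]
\item Every network has an adoption equilibrium in $\Lambda^\star$.
\item For every $\lambda_*\in\Lambda^\star$ and $\epsilon>0$, there is a network all of whose adoption equilibria are within $\epsilon$ of $\lambda_*$.
\item Every convex function on $\Delta^\circ$ is an attainable potential if and only if $\Lambda^\star=\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:adoption}]
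(i) Let $f_r$ be the BWE route flows at a minimizer $\lambda$ of $\Psi_G$. By \eqref{eq:commute} and Lemma~\ref{lem:classes}, $\Pi f_r=\sum_A\theta_r(A)n_A$ with $\theta_r(A)\ge0$. Put $\theta(A)=\sum_r\theta_r(A)$, so that $\sum_A\theta(A)n_A=1$ at every profile. Changing one signal shows that $\theta$ is constant on the classes of each group. Give each TIS in a group this common value as its size, and give size zero to the inessential TISs. This defines $\lambda'\in\Lambda^\star$. At $\lambda'$, the flows $\Pi f_r$ are feasible: each type in $A$ sends the amount $\theta_r(A)$ on route $r$. The loads are $\Pi w_e$. Since $\cF$ determines the state, the conditional Jensen inequality gives $\Psi_G(\lambda')\le\Psi_G(\lambda)$.

(ii) Suppose that $\Psi_{G_n}-b_n\to F$ locally uniformly on $\Delta^\circ$, where $F$ is continuous on $\Delta$. We claim that every limit point $\lambda'$ of minimizers $\lambda_{(n)}$ of $\Psi_{G_n}$ minimizes $F$. For $\nu\in\Delta^\circ$ and $0<\eta<1$, convexity gives $\Psi_{G_n}((1-\eta)\lambda_{(n)}+\eta\nu)\le\Psi_{G_n}(\nu)$. These points lie in a compact subset of $\Delta^\circ$. Passing to the limit and then letting $\eta\to0$ gives $F(\lambda')\le F(\nu)$, which proves the claim. Now take $F(\lambda)=\sum_{k\in K}(\lambda_*^k-\lambda^k)_+$. It is admissible, hence attainable, and its only minimizer is $\lambda_*$.

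(iii) If $\Lambda^\star=\Delta$, every convex function is admissible. Otherwise take $\nu\in\Delta\setminus\Lambda^\star$. By (i) and the claim above, $\|\lambda-\nu\|^2$ is not attainable.
\end{proof}

Thus $\Lambda^\star$ is the smallest closed set that contains an adoption equilibrium of every network. By Proposition~\ref{prop:groups}(c), it is all of $\Delta$ for almost every prior. For those priors, the convexity found by WAO is the only restriction on attainable potentials.

\subsection{Improvements in Accuracy}
\begin{corollary}\label{cor:accuracy}
In the environment of Section~\ref{sec:example}, let the states be equally likely. Suppose that both TISs have accuracy $p_2$, and that TIS 1 improves to any $p_1\in(p_2,1)$. For every $\epsilon\in(0,1)$, there is a network in which $(1/2,1/2)$ is the only adoption equilibrium before the improvement, and every adoption equilibrium afterwards has $\lambda^1<\epsilon$.
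\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:accuracy}]
After the improvement, the TISs are in different groups by Proposition~\ref{prop:groups}(b). Theorem~\ref{thm:main} gives a network $G$ with $V_G(\epsilon)<0$ under the new prior. Let $G'$ have two parallel edges $e\in\{0,1\}$ with costs $1+w_e+M\one[e\ne s]$, where $M(2p_2-1)>1$. In $G'$, every traveler follows her signal. So $\Psi_{G'}$ is an affine function plus $\frac12\E(w_0^2+w_1^2)$, which is strictly convex because the signals can disagree. Join $G$ in series with a small multiple of $G'$. The relative value at $\epsilon$ remains negative under the new prior. Under the old prior, the potential is symmetric and strictly convex.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
We have determined what an information structure implies about the relative value of information when the network is arbitrary. For standard priors, it implies monotonicity, the consequences of symmetry, and the inferiority of inessential TISs, and nothing more. The analysis rests on two facts: networks approximate polytopal games, and congestion can record regressions of the state on the signals.

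The results have two limitations. First, our converses describe limits of networks, and the networks that we build are large and have steep costs. Restricted classes, such as parallel routes or affine costs, may give accuracy more protection. Second, outside standard priors, our complete description is the family of inequalities in Theorem~\ref{thm:imitation}, and is not a finite list of cases. Examples~\ref{ex:support} and~\ref{ex:cyclic} show that new cases do arise there.

\newpage
\appendix
\section{Supplementary Material for Sections \ref{sec:model} and \ref{sec:char}}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
The objective in \eqref{eq:potential} is continuous in $(q,\lambda)$, the strategies range over a fixed compact set, and the optimal loads are unique. Hence $\Psi_G$, the equilibrium loads, and $C$ are continuous. Let $w$ and $w'$ be equilibrium loads at $\lambda$ and $\lambda'$. When costs are evaluated at $w$, every strategy of population $k$ has expected cost at least $C^k(\lambda)$, and the equilibrium strategy attains this bound if $\lambda^k>0$. Therefore
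\begin{equation}\label{eq:vi}
\E\ip{c^s(w)}{w'-w}\ge\ip{C(\lambda)}{\lambda'-\lambda}.
\end{equation}
By convexity of the integrals in \eqref{eq:potential}, the left side is at most $\Psi_G(\lambda')-\Psi_G(\lambda)$. So $C$ is a continuous selection of subgradients, and is therefore the gradient.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
\underline{Step I}: We normalize the game. Number the terms $e=1,\dots,d$, and replace $X$ by its image under $y\mapsto(\ip{u_e}{y})_e$. The objective becomes $\E\sum_e\phi_e(s,y_e)$. Since the $\phi_e$ are locally Lipschitz, moving the vertices to nearby rational points changes $U$ by a uniformly small amount. Next, rescale and translate the coordinates, adjust the $\phi_e$ accordingly, and subtract constants from them. We may then assume that $X$ is the convex hull of a set $Y\subseteq\{0,\dots,H\}^d$, where $H\ge1$, and that $\phi_e(s,0)=0$.

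\underline{Step II}: We build the graph. For large integers $R$ and $N$, let $Z=\{0,\dots,R+H\}^d$. The nodes are the origin, the destination, and the pairs $(n,z)$ with $1\le n\le N+1$ and $z\in Z$. The origin is joined to every $(1,z)$, and every $(N+1,z)$ is joined to the destination. For $n\le N$, include the following edges whenever both ends exist:
\begin{itemize}
\item[-] an \emph{$e$-edge} from $(n,z)$ to $(n,z+\delta_e)$, where $\delta_e$ is the $e$th unit vector;
\item[-] a \emph{delivery edge} from $(n,z)$ to $(n+1,z-p)$, for each $p\in Y$.
\end{itemize}
The graph is acyclic. For each $e$, each of the $N$ layers has $M=(R+H)(R+H+1)^{d-1}$ $e$-edges. For now, let an $e$-edge with load $w$ contribute $\phi_e(s,Mw)/(NM)$ to the potential, and let the other edges contribute zero. Let $\widetilde\Psi(\lambda)$ be the resulting minimum.

\underline{Step III}: We bound $\widetilde\Psi$ from below. Consider a route that enters at $(1,z)$, leaves at $(N+1,z')$, and delivers $p_1,\dots,p_N$. Its numbers of $e$-edges form the vector $z'-z+\sum_np_n$. After division by $N$, this is within $(R+H)/N$, in each coordinate, of a point of $X$. Average over the routes of each type, and then over the populations. For any routing profile, we obtain an aggregate $y$ of the polytopal game such that $|\frac1N\sum w-y_e|\le(R+H)/N$, where the sum is over the $e$-edges. By Jensen's inequality, these edges contribute at least $\phi_e(s,\frac1N\sum w)$. Hence $\widetilde\Psi\ge U-O((R+H)/N)$ for $N\ge R+H$, with a constant that depends only on the game.

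\underline{Step IV}: We bound $\widetilde\Psi$ from above. For each $p\in Y$, fix an increasing lattice path from $0$ to $p$. Take an optimal profile of the polytopal game, with aggregate $y$, and write each $q(a)$ as the mean of a distribution on $Y$. A traveler of type $a$ draws $p$ from this distribution, and independently draws $z$ uniformly from $\{0,\dots,R\}^d$. In every layer, she follows the translated path from $z$ to $z+p$ and then delivers $p$.

Given $p$, she uses any particular $e$-edge with probability at most $p_e/(R+1)^d$. So every $e$-edge has $0\le Mw\le\kappa y_e$, where $\kappa=M/(R+1)^d$, and the loads of the $e$-edges sum to $Ny_e$. If $y_e>0$, convexity and $\phi_e(s,0)=0$ give $\phi_e(s,Mw)\le\frac{Mw}{\kappa y_e}\phi_e(s,\kappa y_e)$. Thus the $e$-edges contribute at most $\phi_e(s,\kappa y_e)/\kappa$, which also holds if $y_e=0$. Now $\kappa\to1$ as $R\to\infty$. Choosing $R$ and then $N$ large makes $\widetilde\Psi$ uniformly close to $U$.

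\underline{Step V}: We adjust the costs. Each edge contribution is convex on $[0,1]$ and vanishes at $0$. Replace it by a Bernstein polynomial of high degree, which is again convex, plus a small positive multiple of $w^2$. This changes $\widetilde\Psi$ by a uniformly small amount. Take the derivatives as edge costs; they are smooth and strictly increasing on the range $[0,1]$ of possible loads. Finally, number the nodes in topological order, and add to each edge cost a large common multiple of the difference between the numbers of its head and tail. All costs become positive, and every route cost rises by the same constant $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imitation}]
(i) Comparing support functions shows that \eqref{eq:zonotope} is equivalent to
\begin{equation}\label{eq:ridge}
\sum_{\lambda,t}\alpha(\lambda)\pi(s,t)\,\phi(\ip{u}{y_\lambda(t)})\le\sum_{\nu,t}\beta(\nu)\pi(s,t)\,\phi(\ip{u}{\hat y_\nu(t)})
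\end{equation}
for all $s$, all vectors $u$, and $\phi(z)=z_+$. Aggregates have coordinate sum one, so this covers the functions $(\pm z-\theta)_+$ as well. On a finite set, every convex function is a constant plus a nonnegative combination of these. Thus \eqref{eq:zonotope} implies \eqref{eq:ridge} for every convex $\phi$.

Suppose that $\alpha\succeq\beta$, and take a network with a BWE at each $\nu\in\supp\beta$. Let $u_e(\nu,a)$ be the probability that type $a$ uses edge $e$ in that BWE. At $\lambda\in\supp\alpha$, let each traveler of type $a'$ draw a role from $q_\lambda(a')$ and copy the routing of that role. The load of edge $e$ is $\ip{u_e}{y_\lambda}$, while its BWE load at $\nu$ is $\ip{u_e}{\hat y_\nu}$. Summing \eqref{eq:ridge} over edges and states, with $\phi$ the integral of $c_e^s$, gives $\int\Psi_G\,d\alpha\le\int\Psi_G\,d\beta$.

Conversely, suppose that this inequality holds for all networks. By Proposition~\ref{prop:network}, it holds for the value of every polytopal game. Let $D_{s,u}(q)$ be the left side of \eqref{eq:ridge} minus the right side, for $\phi(z)=z_+$. It is continuous and convex on the compact convex set of families $q=(q_\lambda)$. A convex combination $D$ of finitely many $D_{s,u}$ defines a polytopal game on $X_\beta$, with some value $U$. Since $\hat y_\nu$ is a feasible aggregate at $\nu$,
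\[
\min_qD(q)\le\int U\,d\alpha-\int U\,d\beta\le0 .
\]
By the minimax theorem, any finitely many of the $D_{s,u}$ are nonpositive at a common $q$. By compactness, so are all of them. This is \eqref{eq:zonotope}.

(ii) Necessity follows from (i). Conversely, let $F$ satisfy the inequalities. Every $\Psi_G$ is convex, so by (i) the mean of a lottery imitates that lottery. Hence $F$ is convex, and thus continuous. Fix a finite set $Z\subset\Delta^\circ$. The restrictions to $Z$ of the functions $\Psi_G-b$ form a convex cone. A nonzero linear functional that is nonnegative on this cone vanishes on constants, so it is a positive multiple of $\beta-\alpha$ for two lotteries on $Z$. By (i) we have $\alpha\succeq\beta$, so the functional is nonnegative at $F$. By separation, $F|_Z$ is in the closure of the cone. Letting $Z$ exhaust a countable dense set gives $\Psi_{G_n}-b_n\to F$ on that set, and hence locally uniformly.

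(iii) By convexity, $x\le\bar\lambda_G$ if and only if $\Psi_G(\lambda_x)\le\Psi_G(\lambda_{x'})$ for all $x'\in[0,x]$. Now apply (i).
\end{proof}

\section{Supplementary Material for Section \ref{sec:pair}}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Under (FS), the minimum of $f=\sum_a\theta_a\one_a$ is $\sum_k\min_{a\in\cT^k}\theta_a$. By moving constants between TISs, any additive $f\ge0$ can therefore be written with all $\theta_a\ge0$, and with all $\theta_a>0$ if $\min f>0$. If $\min f=0$, the nonnegative representation is unique, and is given by
\begin{equation}\label{eq:rep}
\theta_a=\min\{f(t):\text{type $a$ occurs in $t$}\}.
\end{equation}

Let $\mathcal B=\{f\in\cW:f\ge0,\ \E f=1\}$, and put $d_a=\Pi\one_a/\Pr(a)$. By \eqref{eq:commute}, $d_a\in\mathcal B$. Moreover,
\begin{equation}\label{eq:belief}
\E[f\mid a]=\E[d_af],\qquad\forall f\in\cF.
\end{equation}
If $f=\sum_a\theta_a\one_a\in\mathcal B$ with $\theta\ge0$, then $f=\Pi f=\sum_a\theta_a\Pr(a)d_a$ is a convex combination of the $d_a$. So $\mathcal B$ is their convex hull. It is not a single point, because $\cW$ contains the constants and a nonconstant function.

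For each vertex $f$ of $\mathcal B$, define a class $A=\{a:d_a=f\}$. The classes are nonempty and disjoint, and none of them equals $\cA$. By the convex combination above, every nonnegative representation of $f$ is supported on $A$. Hence $\min f=0$. All functions of $f$ belong to $\cF$, so by \eqref{eq:belief} the conditional law of $f$ is the same given any $a\in A$. By \eqref{eq:rep}, the coefficient $\theta_a$ is the least point in the support of this law. So $\theta$ is constant on $A$, and $f$ is a positive multiple of $n_A$. This proves (b). It also shows that $\min n_A=0$, so $A$ contains no entire set $\cT^k$.

Let $K(A)$ be the set of TISs that have a type in $A$, and let $A'$ be the set of their other types. The function $\sum_{a\in A'}\one_a=|K(A)|-n_A$ belongs to $\cW$ and has minimum zero. By (b) and the uniqueness of its representation, $A'$ is a union of classes. Therefore any class $\tilde A$ with $K(\tilde A)\cap K(A)\ne\emptyset$ satisfies $K(\tilde A)\subseteq K(A)$, and by symmetry equality holds. The counts span $\cW$, and $\sum_A\theta(A)n_A$ depends on $t^k$ exactly when $\theta$ is nonconstant on the classes that meet $\cT^k$. It follows that the sets $K(A)$ are the groups, and that the classes partition their types. This proves (a).

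The first part of (c) is \eqref{eq:belief}. For the second, the event $E=\{n_A=|K(A)|\}$ has positive probability and its indicator is in $\cF$. For $k\in K(A)$, we have $\Pr(E)=\Pr(t^k\in A)\Pr(E\mid t^k\in A)$. The last factor does not depend on $k$, by the first part.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:groups}]
We begin with an observation. Let $\tau$ be sufficient, let $f$ be a function of the state and the labels, and let $f'$ be its projection onto the additive functions of the labels. Then $\E[f-f'\mid t^k]=\E[f-f'\mid\tau(t^k)]=0$ for each $k$, so $Pf=f'$. By minimality of $\cF$, all functions in $\cW$ are additive functions of the labels. If swapping labels $i$ and $j$ preserves the joint law, then $f'$ is invariant under the swap whenever $f$ is. By minimality again, all functions in $\cW$ are then invariant under the swap. Thus interchangeable essential TISs are in the same group.

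(a) For a state $s_0$ and a posterior $\mu$, put $f=\one[s=s_0,\mu^i=\mu]$. Then $\E[f\mid t^i]=\mu(s_0)\one[\mu^i=\mu]$. The variables $t^j$ and $s$ are independent given $\mu^i$ exactly when all the residuals $f-\E[f\mid t^i]$ are orthogonal to the functions of $t^j$, that is, when $Pf=\E[f\mid t^i]$ for all such $f$. If this holds, the functions of $(s,\mu^i)$ form a $P$-invariant algebra whose image under $P$ does not depend on $t^j$. So $j$ is inessential. Conversely, if $j$ is inessential, then $P$ agrees on $\cF$ with $\E[\,\cdot\mid t^i]$. Hence the coordinates of $\mu^i$ are in $\cF$. So each $f$ above is in $\cF$, and $Pf=\E[f\mid t^i]$.

Suppose that the two TISs form one group, and label each type by its class. A type's own class and the counts determine the class of the other signal. By Lemma~\ref{lem:classes}(c), the conditional law of the state and the other class depends only on a type's own class, and is the same for both TISs. Each class also has the same probability for both. So the TISs are interchangeable. The converse is the observation above.

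(b) Under (CI), labeling each type by its posterior is sufficient. If $t^j$ is independent of $s$, its label is constant, so $j$ is inessential. Conversely, let $j$ be inessential and $a\in\cT^j$. The algebra $\cF$ is generated by $\cF_0$ and $\cW$, so it consists of functions of the state and the other signals. Conditional independence gives $\Pi\one_a=\Pr(a\mid s)$. By \eqref{eq:commute}, this function of $s$ is also a function of $t$. Since $\pi$ has full support, it is constant.

TISs in one group have the same law of posteriors, by Lemma~\ref{lem:classes}(c). Conversely, the identity $\Pr(\mu^k=\mu\mid s)=\Pr(\mu^k=\mu)\mu(s)/\Pr(s)$ shows that posteriors with the same law also have the same law in each state. Under (CI), the two TISs are then interchangeable.

(c) Consider priors with full support, and fix a state $s_0$. The function $P\one[s=s_0]$ is rational in $\pi$. It depends on $t^k$ when $\Pr(s_0\mid t^k)$ is nonconstant and the other signals are independent of $(s,t^k)$. So it depends on $t^k$ outside a proper algebraic set. If two TISs share a group, then two distinct types have the same posterior, which is also a proper algebraic condition.
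\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:enrich}]
We show by induction that the value is attainable when the terms depend only on the cells of $\cF_n$. The case $n=0$ is Proposition~\ref{prop:network}. For the inductive step, choose $\ell=Ph$, with $h\in\cF_n$, that separates every pair of points separated by $P\cF_n$. This is possible because a vector space is not a finite union of proper subspaces. Then $\cF_{n+1}$ consists of the functions of $(s,\ell)$. Let $\ell_1<\ell_2<\cdots$ be the values of $\ell$.

\underline{Step I}: We rewrite the terms. Consider a term $\phi(s,\ell,\eta)$, where $\eta=\ip{u}{y}$ ranges in a compact interval $J$. Set $\phi(s,\ell_r,\cdot)=0$ for pairs $(s,\ell_r)$ that do not occur. Let $\gamma$ be a common Lipschitz constant on $J$. Choose $\rho>0$ so large that the intervals $J+\rho\ell_r$ are disjoint; then so are the intervals $J-\rho\ell_r$. There are convex Lipschitz functions $\chi^\pm(s,\cdot)$ on $\R$ such that, for $\eta\in J$ and up to constants that depend on $(s,r)$,
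\[
\chi^+(s,\eta+\rho\ell_r)=\phi(s,\ell_r,\eta)+2\gamma r\eta,\qquad
\chi^-(s,\eta-\rho\ell_r)=-2\gamma r\eta .
\]
Indeed, in both cases the prescribed slopes are bounded and non-decreasing from left to right, so we can extend them monotonically and integrate. Thus $\chi^+(s,\eta+\rho\ell)+\chi^-(s,\eta-\rho\ell)$ differs from $\phi(s,\ell,\eta)$ by a function of $(s,\ell)$ alone.

\underline{Step II}: We let travelers generate $\ell$. Replace $X$ by $X\times[-B,B]$, and call the new coordinate of the aggregate $z$. Use the objective
\[
\E\sum_e\bigl[\chi_e^+(s,\ip{u_e}{y}+\rho z)+\chi_e^-(s,\ip{u_e}{y}-\rho z)\bigr]+M\,\E(z-h)^2 ,
\]
with one $\rho$ for all terms. Its terms depend only on the cells of $\cF_n$, so its value is attainable. Since $z$ is additive, $\E(z-h)^2=\|z-\ell\|^2+\|\ell-h\|^2$, where $\|\cdot\|$ is the $L^2$ norm.

Fix a compact set $Q\subset\Delta^\circ$. For large $B$, the choice $z=\ell$ is feasible at every $\lambda\in Q$, independently of $y$. With this choice, the objective is the original one plus a constant. Any other $z$ lowers the first expectation by at most $\gamma'\|z-\ell\|$, where $\gamma'$ does not depend on $M$, and raises the second term by $M\|z-\ell\|^2$. Hence, up to a constant, the two values differ by at most $\gamma'^2/(4M)$ on $Q$. Letting $M\to\infty$ and exhausting $\Delta^\circ$ by compact sets completes the induction.

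\underline{Step III}: We treat constraints. Replace each inequality $\ip{u}{y}\le\theta$ by the term $M(\ip{u}{y}-\theta)_+$ on its cell. The values of these $\cF$-games are continuous in $\lambda$. By compactness of the strategy set, they increase to the constrained value as $M\to\infty$. Dini's theorem gives uniform convergence on $Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restrict}]
A BWE exists by Kakutani's theorem. Inequality \eqref{eq:vi} uses only the definition of a BWE. Adding it to its counterpart with the two equilibria exchanged gives
\[
\ip{C(\lambda')-C(\lambda)}{\lambda'-\lambda}\ge\E\ip{c^s(w')-c^s(w)}{w'-w}\ge0 .
\]
Taking two equilibria at $\lambda'=\lambda$ shows that the loads, and hence $C$, are unique. Taking two points $\lambda_x$ shows that $V_G$ is non-increasing.

Now let the prior be standard. If $i$ and $j$ are in the same group, they are interchangeable by Proposition~\ref{prop:groups}. By sufficiency, a BWE of the game in which only labels are observed is a BWE of the original game, with the same costs $C$. The former game is symmetric in $i$ and $j$, so $V_G(\sigma-x)=-V_G(x)$.

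If $j$ is inessential, it suffices to show that $V_G(\sigma)\ge0$. At $x=\sigma$, population $j$ is empty. Under (CI), the signal $t^j$ is then independent of the route costs, so $C^j=\min_r\E c_r\ge C^i$. If $I=2$, only population $i$ is present, and there is a BWE that depends only on $\mu^i$. The route costs are functions of $(s,\mu^i)$, and Proposition~\ref{prop:groups}(a) gives $\E[c_r\mid t^j]=\E\bigl[\E[c_r\mid\mu^i]\bigm|t^j\bigr]$. Hence $C^j\ge\E\min_r\E[c_r\mid\mu^i]=C^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potentials}]
For a standard prior, integrating the conclusions of Lemma~\ref{lem:restrict} shows that every $\Psi_G$ is admissible. Admissibility passes to limits. It remains to attain an admissible function $F$ under (FS). If $K=\emptyset$, then $F$ is constant and a single edge suffices. So assume $K\ne\emptyset$, and write $\lambda^K=(\lambda^k)_{k\in K}$.

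\underline{Step I}: We reduce to a piecewise linear function. Let $\ip{\gamma}{\lambda}$ be a linear minorant of $F$ that touches it at a point of $\Delta^\circ$, and put $\gamma^*=\max_k\gamma^k$. Moving travelers away from an inessential TIS $j$ does not increase $F$, so $\gamma^j=\gamma^*$. Therefore $\ip{\gamma}{\lambda}=\gamma^*+\sum_{k\in K}(\gamma^k-\gamma^*)\lambda^k$, which is non-increasing in $\lambda^K$. Its permutations within groups are also minorants of $F$. Take the maximum of these permuted minorants over the first $n$ points of a dense sequence. As $n\to\infty$, these maxima converge to $F$ locally uniformly.

We may thus assume that $F=F(\lambda^K)$ is a maximum of finitely many affine functions on $\R^K$, is non-increasing in each coordinate, and is symmetric within groups. By Lemma~\ref{lem:enrich}, it suffices to find, for each compact $Q\subset\Delta^\circ$, a constrained $\cF$-game with value $F$ on $Q$. Below, coordinates with no stated range lie in $[-B,B]$, where $B$ is large in terms of $Q$ and $F$. We use the same letter for a coordinate of the action and of the aggregate.

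\underline{Step II}: Suppose that $m=1$ and $|K|\le2$. Fix a class $A$. Actions have coordinates $y,y'\in[0,1]$ and $z$. Require $y=0$ when $n_A=0$, and $y'=0$ when $n_A=|K|$. When $n_A=1$, require $z\ge F(y)$ if $|K|=1$, and $z\ge F(y,y')$ if $|K|=2$. The objective is $\E[z\mid n_A=1]$.

By (FS), only types in $A$ can choose $y>0$, and only types of essential TISs that are outside $A$ can choose $y'>0$. So, when $n_A=1$, the aggregate $y$ is at most the size of the population whose type is in $A$, and $y'$ is at most the size of the other essential population, if there is one. Monotonicity and symmetry give $z\ge F(\lambda^K)$. Equality is reached when these types choose $1$ in their coordinates and all types choose $z=F(\lambda^K)$.

\underline{Step III}: In all other cases, fix one class $A_g$ in each group, and write $n_g=n_{A_g}$. Actions have coordinates $y\in[0,1]^m$, a vector $p=(p_{g,r})$ with $1\le r\le|K_g|$, vectors $\zeta_1,\dots,\zeta_m$ of the same length as $p$, and a number $z$. By symmetry, $F(p)$ is well defined. Minimize $\E z$ subject to the following constraints, for all $g$ and at all profiles:
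\begin{equation}\label{eq:constraints}
y_g=0\ \text{ if }n_g=0,\qquad
y_g\ge\sum_{r=1}^{n_g}p_{g,r},\qquad
\zeta_g=n_g\,p,\qquad
z\ge F(p).
\end{equation}
On each cell of $\cF$, the counts are constant and these constraints are linear.

The value is at most $F(\lambda^K)$. Indeed, let all types choose $z=F(\lambda^K)$, and let their $p$ list the sizes in each group in increasing order. Let a type in $A_g\cap\cT^k$ choose $y_g=1$ and $\zeta_g=p/\lambda^k$, and let all other types choose $y_g=0$ and $\zeta_g=0$. This satisfies \eqref{eq:constraints}.

For the reverse inequality, consider any feasible profile. We first show that the aggregate $p$ is constant. Let $D_k$ denote the increment caused by a given change of $t^k$. The functions $n_g$, $p$ and $n_gp=\zeta_g$ are additive. So, for $k\ne l$,
\[
0=D_kD_l(n_gp)=(D_kn_g)(D_lp)+(D_ln_g)(D_kp).
\]
Take $k\in K_g$ and a change that enters $A_g$, so that $D_kn_g=1$. Then $D_lp=0$ for every $l\notin K_g$. If $m\ge2$, every TIS lies outside some group, and $p$ is constant. If $m=1$, then $|K|\ge3$. For changes that enter $A_1$, we have $D_kp+D_lp=0$ for all distinct $k,l\in K$. Using three TISs shows that all these increments vanish. Any two types of a TIS in $K$ are linked by at most two changes that enter or leave $A_1$, so again $p$ is constant.

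By (FS) and the first constraint, only types in $A_g$ choose $y_g>0$. By Lemma~\ref{lem:classes}(a), every subset $J\subseteq K_g$ occurs as $\{k:t^k\in A_g\}$. The second constraint therefore gives
\begin{equation}\label{eq:major}
\lambda[J]\ge p_{g,1}+\dots+p_{g,|J|},\qquad\forall J\subseteq K_g .
\end{equation}
Let $\gamma\le0$ be a subgradient of $F$ at $\lambda^K$. Index the TISs of each group as $(g,1),(g,2),\dots$ in increasing order of $\gamma$, and put $\gamma_{g,|K_g|+1}=0$. Summation by parts gives
\[
F(p)-F(\lambda^K)\ge\sum_{g,r}\gamma_{g,r}(p_{g,r}-\lambda^{g,r})
=\sum_{g,r}(\gamma_{g,r}-\gamma_{g,r+1})\sum_{l\le r}(p_{g,l}-\lambda^{g,l}).
\]
In each term on the right, the first factor is nonpositive by the ordering, and the second by \eqref{eq:major}. Hence $z\ge F(p)\ge F(\lambda^K)$, and the value of the game is $F(\lambda^K)$.
\end{proof}

\end{document}
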